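# The Large Volume Limit of the Lyapunov Spectrum in Randomly Kicked Parabolic PDE's

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lyapunov exponents of reaction-diffusion systems, such as the complex Ginzburg-Landau equation, have a density per unit volume above a negative threshold, and that the limits of infinite time and infinite volume commute. The equation is subject to arbitrarily weak additive and multiplicative kicks on a space-time grid, and its bounded stationary states are assumed to converge to a pure phase. For such systems this answers a question of Ruelle. The noise has only finitely many degrees of freedom per unit volume. A sampling bound in the manner of Collet and Eckmann shows that these suffice.

## 1. Introduction

Consider an $N$-component system on the torus $\mathbb T_L=(\mathbb R/L\mathbb Z)^d$,
$$\partial_tu=D\Delta u+F(u),\tag{1.1}$$
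where $F$ is smooth and the symmetric part of the real matrix $D$ has lowest eigenvalue $\nu_*>0$. The main example is the complex Ginzburg-Landau equation. Ruelle [R] raised the question whether the Lyapunov exponents $\gamma_1\ge\gamma_2\ge\cdots$ of a dissipative PDE have a limiting density per unit volume as $L\to\infty$.

Upper bounds proportional to the volume are known [R, L, T], and there is much numerical evidence for a limit [M, LPR]. Limiting spectra have been computed for random matrices without spatial structure [N], and in a random approximation to oscillator chains [EW]. Sinai [S] proposed, for particle systems, to let the volume tend to infinity *before* the time. In that order subadditivity applies. Ruelle's order is harder, because signals have time to circle the torus and the determinants which measure volume growth may suffer cancellations. We know of no earlier convergence proof for a class of PDE's which allows space-time chaos.

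We treat Eq.(1.1) with a weak noise acting at times $\tau\mathbb Z$. Choose units with $\tau=\nu_*=1$, and divide space into cells $x+[0,\delta)^d$, with $x\in\delta\mathbb Z^d$ and $L\in\delta\mathbb N$. A *site* is a point $p=(x,t)$ of $\mathbb L=\delta\mathbb Z^d\times\mathbb Z$. At time $t$ we add to $u$, on the cell at $x$, the constant
$$v_p=a_p+\xi_p\bar u_p,\tag{1.2}$$
where $\bar u_p$ is the average of $u$ over that cell. The pairs $(a_p,\xi_p)$, a vector and an $N\times N$ matrix, are i.i.d. and independent of the past. They have a bounded density of compact support. As in [CE], we assume that $|u|$ is bounded uniformly in $L$.

Let $P$ be the orthogonal projection of $L^2$ onto the functions which are constant on cells. The linearized equation is
$$\partial_tw=D\Delta w+M(x,t)w,\qquad w(t+)=(1+\Xi_t)w(t-)\quad(t\in\mathbb Z),\tag{1.3}$$
where $M=F'(u)$, and $\Xi_t=P\Xi_tP$ multiplies each cell average by $\xi_p$. We work only with Eq.(1.3), for complex $w$, under three assumptions.

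**(A1)** For every $L$, the law of $(M,\xi)$ is invariant under $\mathbb L$, and $\|M\|\le c_*$, $\|\xi_p\|\le c_*$.

**(A2)** $M$ is measurable with respect to a $\sigma$-field $\mathcal F$, given which the $\xi_p$ are independent. Their conditional densities, on the real or on the complex matrices, are bounded by random variables $B_p$ with $\sup_{L,p}\mathbb EB_p<\infty$.

**(A3)** (Pure phase.) As $L\to\infty$, the periodic extension of $(M,\xi)$ converges in law to a field on $\mathbb R^d\times\mathbb R$ which is ergodic under $\mathbb L$. We use the $L^1_{\rm loc}$ topology for $M$ and the product topology for $\xi$.

For Eqs.(1.1)–(1.2), (A2) is automatic, with $\mathcal F$ generated by $u$. Indeed, the trajectory after a given time is determined by its past and the $v_p$. If $f_0$ is the density of $(a_p,\xi_p)$, the $\xi_p$ are therefore conditionally independent, with densities $f_0(v_p-\xi\bar u_p,\xi)/\pi_p(v_p)$. Here $\pi_p$ is the density of $v_p$ given the past, and $\mathbb E[1/\pi_p(v_p)]$ is at most the volume of a ball containing its support.

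Let $\Phi(t,s)$ be the propagator of Eq.(1.3) from time $s+$ to time $t-$. For a compact operator with singular values $s_j$, put
$$\Psi(A)=\sum_j\log^+s_j(A)=\max_{k\ge0}\log\|\Lambda^kA\|.$$
The exponents are $\gamma_j=\lim_T T^{-1}\log s_j(\Phi(T,0))$. They are non-random if the finite system is ergodic in time. With $\chi_R$ the indicator function of $Q_R=[0,R)^d$, $R\in\delta\mathbb N$, we define
$$h_L(\lambda)=\frac1{L^d}\,\mathbb E\sum_j(\gamma_j-\lambda)^+,\qquad
h(\lambda)=\lim_{T\to\infty}\limsup_{R\to\infty}\frac{\mathbb E\,\Psi\big(e^{-\lambda T}\chi_R\Phi(T,0)\chi_R\big)}{TR^d}.\tag{1.4}$$
The first quantity refers to $\mathbb T_L$, the second to the limit state on $\mathbb R^d$.

**Theorem 1.1.** *There is a $\delta_0=\delta_0(d,D)>0$, and for each $\delta\le\delta_0$ a $c_*>0$, such that under (A1)–(A3) the limit $h(\lambda)$ exists and*
$$\lim_{L\to\infty}h_L(\lambda)=h(\lambda)\qquad\text{for all }\lambda\ge-c_*.$$
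*Consequently $L^{-d}\,\mathbb E\,\#\{j:\gamma_j>\lambda\}\to-h'(\lambda)$ for all but countably many $\lambda>-c_*$.*

The second assertion follows from the first by convexity in $\lambda$. The case $\lambda=0$ gives the convergence of the sum of the positive exponents per unit volume.

**Remark.** Smallness of $c_*$ does not mean weak nonlinearity. In the original units, with $\|F'(u)\|\le M_*$, we require $\tau\le c_*/M_*$ and cells of side $\delta(\nu_*\tau)^{1/2}$. Up to constants, these are the sampling scales of [CE]. All exponents above $-c_*/\tau$ are covered, and there is no lower bound on the strength of the noise.

**Remark.** (A3) is a hypothesis on the states. It does hold whenever one cuts a cube of side $L$ out of an ergodic field on $\mathbb R^d$ and imposes periodic conditions on $w$. A random translation of the torus then restores stationarity without changing the exponents.

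Our starting point is the idea of Collet and Eckmann [CE] that samples on a space-time grid, taken over $m$ time steps, determine a solution up to an error exponentially small in $m$. We use it to show that the growth of *volumes* is carried by minors of a sampled propagator. These minors are derivatives with respect to the noise, and so the noise prevents their cancellation. The regularization of determinants by noise goes back to Śniady [Sn], who perturbs all entries of a matrix. Our noise is local and works only up to an unknown exponential weight, which we remove by ergodicity.

Section 2 collects bounds on the propagator. Section 3 constructs $h$ and proves the upper bound on $h_L$. Section 4 deals with the sampling, Section 5 with the noise, and Section 6 with the lower bound.

## 2. Localization and Bounds on the Propagator

For $\lambda>3c_*$ both quantities in Eq.(1.4) vanish. Otherwise we replace $M$ by $M-\lambda$. Thus from now on $\lambda=0$ and $\|M\|\le4c_*$, and we write $h_L$, $h$ and $\mu=6c_*\le\frac12$. The estimates of this section hold on $\mathbb R^d$ and on all large tori.

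**Notation.** Constants $C$ depend only on $d,D,\delta,c_*$ and, from Section 5 on, on the bound in (A2). Constants $C_m$ may also depend on $m$. We put $\Gamma_t=\Phi(t,t-1)$.

The *sampled propagator* is $X(t,s)=P\Phi(t,s)P$ for integers $t>s$, and $X(t,s)=0$ for $t\le s$. In the orthonormal basis of cell indicators, $X$ is a matrix whose indices $(p,i)$ consist of a site and a component. Its submatrix with rows $I$ and columns $J$ is $X[I,J]$.

**Lemma 2.1.** *Let $C_0=2\|D\|^2+\|D\|$. If $\psi(x)$ is bounded and $|\nabla\psi|\le g\le1$, then*
$$\|e^\psi\Phi(t,s)e^{-\psi}\|\le e^{(\mu+C_0g^2)(t-s)}.\tag{2.1}$$
*In particular,*
$$\|1_{\Omega'}\Phi(t,s)1_\Omega\|\le e^{(1+C_0)(t-s)-\operatorname{dist}(\Omega,\Omega')}.\tag{2.2}$$

**Proof.** Between kicks, $z=e^\psi w$ evolves with a generator $\mathcal A$ for which integration by parts gives
$$\operatorname{Re}\langle z,\mathcal Az\rangle\le-\tfrac12\|\nabla z\|^2+(4c_*+C_0g^2)\|z\|^2.\tag{2.3}$$
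If $\delta\sqrt d\le\frac12$, a kick multiplies $\|z\|$ by at most $1+2c_*$. For Eq.(2.2), let $\psi$ be a truncated distance to $\Omega$. ∎

**Lemma 2.2.** *For every $\rho>0$ there is a $\kappa\in(0,1)$ such that, if $c_*$ is small enough, then for $\ell=t-s\ge1$,*
$$s_j(\Phi(t,s)1_\Omega)\le e^{-\kappa\ell}\qquad\text{whenever}\quad j>\rho\,\big|\{x:\operatorname{dist}(x,\Omega)\le\ell/\kappa\}\big|.$$

**Proof.** Choose $r\ge1$ with $2Nr^{-d}\le\rho$. Define $g$ by $C_0g^2=1/(8r^2)$, and assume $\mu\le1/(8r^2)$. Let
$$\zeta(x)=\min\big(g\operatorname{dist}(x,\Omega)/\ell,\;r^{-2}\big),$$
and use the weight $\psi=(t-t')\zeta$ at time $t'$. It affects neither data supported in $\Omega$ nor the final value, and it adds $-\int\zeta|z|^2$ to Eq.(2.3).

Partition space into equal cubes of side between $r$ and $2r$. By Poincaré's inequality, $\frac12\|\nabla z\|^2+\int\zeta|z|^2\ge r^{-2}\|z\|^2$ if $z$ has mean zero on every cube meeting $\{\zeta<r^{-2}\}$. For small $\kappa$ and $j$ as stated, these are at most $j/2$ linear conditions. The trace of this form on any $j$-dimensional subspace is thus at least $j/(2r^2)$. By the trace formula [T], $j$-volumes are multiplied by at most $e^{-j\ell/(4r^2)}$, kicks included. Take $\kappa\le1/(4r^2)$. ∎

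Let $\mathcal E$ consist of $0$ and the $2d$ nearest neighbors of $0$ in $\delta\mathbb Z^d$.

**Lemma 2.3.** *For small $\delta$ there are $a_0>0$, $r_0\ge1$ and components $i_0,j_0$ such that the following hold for all small $c_*$.*

i) *$\|(1-P)\Gamma_t\|\le\frac14$ and $\|\Gamma_t(1-P)\|\le\frac14$.*

ii) *Let $e\in\mathcal E$, and let $S$ be a finite $r_0$-separated set of grid points. The submatrix of $X(t+1,t)$ with columns $(x,j_0)$ and rows $(x+e,i_0)$, $x\in S$, has all singular values at least $a_0$.*

**Proof.** Duhamel's formula gives $\|\Gamma_t-e^{D\Delta}\|\le e^{4c_*}-1$. By Poincaré's inequality on cells, $(1-P)e^{D\Delta}$ and $e^{D\Delta}(1-P)$ have norm $O(\delta)$. This proves i).

The block of $Pe^{D\Delta}P$ between the cells at $x$ and $x+e$ is $\delta^d((4\pi D)^{-d/2}+o(1))$ as $\delta\to0$ and $L\to\infty$. So some entry $(i_0,j_0)$ has modulus at least $3a_0>0$ for all $e$. For small $c_*$, the diagonal entries in ii) have modulus at least $2a_0$. By Eq.(2.2) and Schur's test, the off-diagonal part has norm at most $a_0$ if $r_0$ is large. ∎

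We now fix the constants. Put $\rho_0=(2r_0)^{-d}$, so that every large torus contains an $r_0$-separated set $S_0$ of at least $\rho_0L^d$ grid points. We use Lemma 2.2 with $\rho=\rho_0/2$. We take $c_*$ small enough for the lemmas above and for
$$\sqrt d\,(2+C_0)\sqrt\mu\le\delta/2.\tag{2.4}$$

**Lemma 2.4.** *On $\mathbb R^d$, the operator $\chi_R\Phi(t,s)\chi_R$ is a norm-continuous function of $(M,\xi)$. Its analogue on $\mathbb T_L$ differs from that of the periodically extended coefficients by $o(1)$, uniformly, as $L\to\infty$.*

**Proof.** The solution on the torus is the periodization of the solution on $\mathbb R^d$, so the second claim follows from Eq.(2.2). For the first, use Duhamel's formula. By Eq.(2.2), the exterior of a large ball contributes little. The ball contains finitely many kicks. The solutions are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, hence in some $L^q$ with $q>2$, while the bounded coefficients converge in every $L^{q'}_{\rm loc}$ with $q'<\infty$. Hölder's inequality concludes the proof. ∎

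## 3. Existence of the Spectrum per Unit Volume

We use two properties of $\Psi$. First, $\Psi(AB)\le\Psi(A)+\Psi(B)$. Second, suppose that $\|A\|\le e^\ell$, that $A$ has at most $n$ singular values above $1$, and that $s_{k+1}(A-B)\le1$. Then $s_{j+k}(A)\le s_j(B)+1$, and therefore
$$\Psi(A)\le\Psi(B)+k\ell+n.\tag{3.1}$$

For $\ell>2m$, let $W$ be the part of $X$ which leads from the first $m$ to the last $m$ sampling times of $[0,\ell]$:
$$W=\big(X(t,s)\big)_{\ell-m<t\le\ell,\ 0\le s<m}.$$

**Lemma 3.1.** *Let $A=W$, or let $A=\Phi(\ell,0)$ and $m=1$. Write $A_L$ on the torus and $A_\infty$ in the limit state. For $R\ge\ell\ge\ell_0(m)$,*
$$\limsup_{L\to\infty}\big|L^{-d}\,\mathbb E\Psi(A_L)-R^{-d}\,\mathbb E\Psi(\chi_RA_\infty\chi_R)\big|\le C_m(\ell^2/R+1).$$

**Proof.** Place $\lfloor L/R\rfloor^d$ adjacent translates of $Q_R$ in the torus, with indicators $\chi^i$. Let $\Omega$ be the union of the cells which lie outside these cubes or within distance $C_1\ell$ of their boundaries.

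Each propagator $\Phi=\Phi(t,s)$ occurring in $A$ has $t-s\ge\ell/2$. If $C_1$ is large, Eq.(2.2) and Schur's test give
$$\Big\|\Big(\Phi-\sum_i\chi^i\Phi\chi^i\Big)1_{\Omega^c}\Big\|\le e^{-\ell}.$$
By Lemma 2.2, both $\Phi1_\Omega$ and the direct sum $\sum_i\chi^i\Phi\chi^i1_\Omega$ lie within $e^{-\kappa\ell/2}$ of operators of rank at most $C(\ell/R+R/L)L^d$.

Summing over the $m^2$ blocks, we see that $A-\sum_i\chi^iA\chi^i$ has at most $C_m(\ell/R+R/L)L^d$ singular values above $1$. In the same way, each of $A$ and $\sum_i\chi^iA\chi^i$ has at most $C_mL^d$ of them. Apply Eq.(3.1) in both directions. Since $\Psi$ is additive on direct sums, the claim follows from stationarity, Lemma 2.4 and (A3). ∎

Put $b_L(\ell)=L^{-d}\,\mathbb E\Psi(\Phi(\ell,0))$ and $b(\ell)=\limsup_Lb_L(\ell)$. Lemmas 2.1 and 2.2 give $0\le\Psi(\Phi(\ell,0))\le C\ell L^d$. By the subadditive ergodic theorem, $h_L=\lim_\ell b_L(\ell)/\ell$.

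**Proposition 3.2.** *The limit $h$ exists and equals $\lim_\ell b(\ell)/\ell$, and $\limsup_Lh_L\le h$. For large $\ell$ one has $\liminf_Lb_L(\ell)\ge b(\ell)-C$.*

**Proof.** Since $\Psi(1+\Xi_t)\le CL^d$, the sequences $b_L+C$ and $b+C$ are subadditive. Hence $b(\ell)/\ell$ converges, and
$$h_L\le(b_L(\ell)+C)/\ell.\tag{3.2}$$
Let $R\to\infty$ in Lemma 3.1. Every limit point of $b_L(\ell)$ is then within $C$ of $\limsup_RR^{-d}\,\mathbb E\Psi(\chi_R\Phi(\ell,0)\chi_R)$. All assertions follow. ∎

## 4. The Sampling

We show that $W$ carries essentially all the volume growth. Write $\Phi(\ell,0)=\Phi_2Y\Phi_1$, with
$$\Phi_1=\Phi(m,0),\qquad Y=(1+\Xi_{\ell-m})\Phi(\ell-m,m)(1+\Xi_m),\qquad\Phi_2=\Phi(\ell,\ell-m).$$
Then $W=O_2YO_1^*$, where the sampling operators are
$$O_2w=\big(P\Phi(t,\ell-m)w\big)_{\ell-m<t\le\ell},\qquad O_1w=\big(P\Phi(m,s)^*w\big)_{0\le s<m}.$$
The next lemma is an $L^2$ form of the sampling bound [CE, Theorem 6.7].

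**Lemma 4.1.** *For all $w$,*
$$\|\Phi_2w\|\le2\|O_2w\|+2^{-m}\|w\|,\qquad\|\Phi_1^*w\|\le2\|O_1w\|+2^{-m}\|w\|.$$

**Proof.** By Lemma 2.3 i), $w_t=\Phi(t,\ell-m)w$ satisfies $\|w_t\|\le\|Pw_t\|+\frac12\|w_{t-1}\|$, where $w_{\ell-m}=w$. Iterate this $m$ times. The adjoint is treated in the same way. ∎

We must keep $m$ fixed while $\ell\to\infty$. The error $2^{-m}$ is then far too large to be neglected against $\|Y\|$. A convexity argument overcomes this.

**Proposition 4.2.** *For every $\eta>0$ there is an $m$ such that, for arbitrarily large $\ell$,*
$$\liminf_{L\to\infty}L^{-d}\,\mathbb E\Psi(W)\ge(h-\eta)\ell.$$

**Proof.** Let $\Pi_i$ be the spectral projection of $O_i^*O_i$ on $[0,4^{-m}]$. Lemma 4.1 bounds $\|\Phi_2\Pi_2\|$ and $\|\Pi_1\Phi_1\|$ by $3\cdot2^{-m}$. Put
$$S_i(\theta)=1-\Pi_i+e^{-\theta}\Pi_i,\qquad U(\theta)=\Psi\big(S_2(\theta)YS_1(\theta)\big).$$
The $S_i$ are unitary for imaginary $\theta$. The three lines theorem, applied to exterior powers, shows that $U$ is convex.

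Let $m$ be large, and define $\theta_0>0$ by $e^{-\theta_0}=6\cdot2^{-m}$. Then $\Phi_2=\tilde\Phi_2S_2(\theta_0)$ with $\tilde\Phi_2\tilde\Phi_2^*\le\Phi_2\Phi_2^*+\frac14$. By Lemma 2.2, at most $CL^d$ singular values of $\Phi_2$ exceed $\frac12$, so $\Psi(\tilde\Phi_2)\le\Psi(\Phi_2)+CL^d$. Arguing likewise for $\Phi_1$, we get
$$\Psi(\Phi(\ell,0))\le\Psi(\Phi_1)+\Psi(\Phi_2)+U(\theta_0)+CL^d.$$
Also $U(0)\le\Psi(\Phi(\ell-m,m))+CL^d$. For large $L$, Proposition 3.2 gives
$$L^{-d}\,\mathbb E\big(U(0)-U(\theta_0)\big)\le2b(m)+b(\ell-2m)-b(\ell)+C.$$
Since $b(\ell)/\ell\to h$, there are arbitrarily large $\ell$ with $b(\ell)-b(\ell-2m)\ge2mh-1$. For these, the right side is at most $2(b(m)-mh)+C=o(m)$. Fix $m$ so that this is at most $\eta\theta_0/2$.

By convexity, $U(\ell)\ge U(0)-(\ell/\theta_0)(U(0)-U(\theta_0))$. Moreover $U(0)\ge\Psi(\Phi(\ell,0))-CmL^d$. Hence
$$L^{-d}\,\mathbb EU(\ell)\ge b(\ell)-C_m-\eta\ell/2.$$

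The operator $S_2(\ell)YS_1(\ell)$ differs from $Y'=(1-\Pi_2)Y(1-\Pi_1)$ by $O(e^{-\ell/2})$ in norm. Both have at most $CL^d$ singular values above $1$. By the definition of the $\Pi_i$, we can write $Y'=A_2WA_1$ with $\|A_i\|\le2^m$. Therefore $U(\ell)\le\Psi(W)+C_mL^d$, and the claim follows. ∎

Let $W_R=\chi_RW\chi_R$, a matrix of size at most $C_mR^d$. In the limit state, choose $(I,J)$ by a fixed rule to maximize $|\det W_R[I,J]|$ among all square submatrices. The empty minor, equal to $1$, is allowed. Define the total displacement $V$ and a convex set $\mathcal K$ by
$$V=\sum_{(p,i)\in I}p-\sum_{(p,i)\in J}p,\qquad\mathcal K=\{(y,t):0\le t\le1,\ |y|_1\le\delta t\}.$$
Note that $\mathcal K$ is the convex hull of $0$ and the vectors $(e,1)$, $e\in\mathcal E$.

**Proposition 4.3.** *For every $\eta>0$ there is an $m$ with the following property. For every sufficiently large $K\in\delta\mathbb N$ there are arbitrarily large $\ell$ such that, with $R=K\ell$:*

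i) *$\mathbb E\log|\det W_R[I,J]|\ge(h-\eta)\ell R^d$.*

ii) *The entries of $W_R[I,J]^{-1}$ have modulus at most $1$.*

iii) *$V\in\rho_0\ell R^d\,\mathcal K$.*

**Proof.** An $n\times n$ matrix has at most $4^n$ minors, and the sum of their squared moduli is at least $e^{2\Psi}$. Hence $\log|\det W_R[I,J]|\ge\Psi(W_R)-C_mR^d$. Now i) follows from Proposition 4.2, with $\eta/3$, and Lemma 3.1. Part ii) follows from Cramer's rule and maximality.

Let $k=|I|$, which we may assume positive. By ii), $s_k(W_R)\ge1/k\ge1/(C_mR^d)$. By Eq.(2.2), the part of $(1+\Xi_m)O_1^*\chi_R$ outside the $\ell$-neighborhood of $Q_R$ has norm at most $C_me^{-\ell}$. Lemma 2.2, applied to $\Phi(\ell-m,m)$, thus gives
$$s_j(W_R)\le C_me^{-\kappa\ell/2}\qquad\text{for }j>\tfrac12\rho_0(R+C\ell)^d.$$
For large $K$ and $\ell$ we conclude that $k\le\rho_0R^d$.

Write $V=(V_x,V_t)$, so that $k\ell/2\le V_t\le k\ell$. Conjugation of $W_R$ by $e^{g\cdot x}$, $|g|\le1$, multiplies our minor by $e^{g\cdot V_x}$. The minor has modulus at least $1$, so Eq.(2.1) implies
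$$g\cdot V_x\le k\big((\mu+C_0|g|^2)\ell+C_m\big).$$
With $|g|=\sqrt\mu$ and $\ell$ large, we get $|V_x|\le(2+C_0)\sqrt\mu\,k\ell$. Then Eq.(2.4) yields $|V_x|_1\le\delta V_t$, which proves iii). ∎

## 5. The Bound on the Minors

We now restrict $X$, on the torus, to rows with $0<t\le T$ and columns with $0\le t<T$. For a function $\varphi$ on the sites, let $\varphi(I)=\sum_{(p,i)\in I}\varphi(p)$.

**Theorem 5.1.** *Let $0<\varepsilon\le1$. There are a random function $\varphi$, vanishing at $t=0$ and $t=T$, and a random variable $Z$, such that every minor satisfies*
$$\log|\det X[I,J]|+|I|\log\varepsilon+\varphi(I)-\varphi(J)\le Z,\tag{5.1}$$
*and*
$$\mathbb EZ\le\mathbb E\Psi(\Phi(T,0))+C(1+\varepsilon^{1/4}T)L^d.\tag{5.2}$$

A polynomial is *stable* if it is identically zero or has no zero with all variables in the open upper half-plane. Stability is preserved by positive scaling, identification of variables, differentiation, and specialization to real values [W, Lemma 2.4]. It is also preserved by polarization [W, Section 4]. For a variable $x$ of degree at most $N$, this replaces $x^k$ by $\binom Nk^{-1}$ times the $k$-th elementary symmetric polynomial in $N$ new variables.

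The next lemma is a variant of the inequalities of Anari–Oveis Gharan [AO] and Straszak–Vishnoi [SV]. We prove it by the induction of Gurvits [G].

**Lemma 5.2.** *Let $\mathcal P(x_1,y_1,\dots,x_n,y_n)$ be stable, with non-negative coefficients and degree at most $N$ in each variable. Let $c_k$ be its coefficient of $\prod_px_p^{k_p}y_p^{N-k_p}$. Then*
$$\inf_{z_p>0}\frac{\mathcal P(z_1,z_1,\dots,z_n,z_n)}{\prod_pz_p^N}\le(1+\varepsilon)^{Nn}\sum_k\varepsilon^{-\sum_pk_p}c_k.$$

**Proof.** First let $N=1$, and write $\mathcal P=\alpha+\beta x_1+\beta'y_1+\alpha'x_1y_1$. At positive values of the other variables we have $\alpha\alpha'\le\beta\beta'$. Otherwise $x\mapsto-(\alpha+\beta x)/(\beta'+\alpha'x)$ would preserve the upper half-plane and produce a forbidden zero. Thus
$$\inf_{z>0}\mathcal P(z,z,\dots)/z=\beta+\beta'+2\sqrt{\alpha\alpha'}\le(1+\varepsilon)(\beta/\varepsilon+\beta').$$
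The polynomial $\beta/\varepsilon+\beta'$ is the derivative of $\mathcal P(z/\varepsilon,z,\dots)$ at $z=0$. It is therefore stable, and we can iterate.

For general $N$, polarize every variable and apply the case just proved. The infimum is unchanged, because the new quotient is convex in the logarithms of the variables and symmetric within each group. On the right side, $c_k$ acquires the factor $\prod_p\binom N{k_p}^{-1}\le1$. ∎

**Proof of Theorem 5.1.** Call a site *interior* if $0<t<T$. Call a minor *balanced* if it has as many rows as columns at each interior site. Let $I^\circ$ be the set of its interior rows.

For diagonal matrices $x,y$ of indeterminates, the Cauchy-Binet formula gives
$$\det(y+\varepsilon^2X^*xX)=\sum_{|I|=|J|}\varepsilon^{2|I|}|\det X[I,J]|^2x^Iy^{J^c}.$$
This polynomial is stable, since on the upper half-planes the matrix has positive definite imaginary part. Set the variables at $t=0$ and $t=T$ equal to $1$. At each interior site, identify the $x$-variables of the $N$ components, and likewise the $y$-variables.

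Lemma 5.2, with $z_p=e^{2\varphi(p)}$, provides a $\varphi$ for which Eq.(5.1) holds with
$$e^{2Z}=2(1+\varepsilon)^{CTL^d}\sum_{\rm balanced}\varepsilon^{|I^\circ|}|\det X[I,J]|^2.\tag{5.3}$$
The factor $2$ allows us to choose $\varphi$ measurably from a countable dense set.

We next express balanced minors as derivatives. Adding $\zeta$ to the entry $(i,j)$ of $\xi_p$ changes $X$ by $\zeta$ times the product of its column $(p,i)$ and its row $(p,j)$. Since $X(t,t)=0$, every minor is affine in $\zeta$. Its derivative is, up to sign, the minor with this row and column adjoined.

Let $f$ be the vector of all minors of $X(T,0)$, including the empty one. We have just shown that each balanced minor is, up to sign, a component of some $\partial^\alpha f$. Here $\alpha$ is a set of $|I^\circ|$ entries of the interior $\xi_p$. The sum in Eq.(5.3) is thus at most $\|f\|^2\Sigma$, where
$$\Sigma=\sum_\alpha\varepsilon^{|\alpha|}\|\partial^\alpha f\|^2/\|f\|^2.$$

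We estimate $\Sigma$ by a fractional moment, as in [AM]. For vectors $f',f''$ there is a $\zeta_0\in\mathbb C$ with $\|f'+\zeta f''\|\ge|\zeta-\zeta_0|\,\|f''\|$. Integrating one entry after the other over $\{|\zeta|\le1\}$, we find
$$\int\big(\|\partial^\alpha f\|/\|f\|\big)^{1/2}\,d\xi_\alpha\le C^{|\alpha|}.$$
By (A2), the conditional expectation of the integrand is at most the product of $CB_p$ over the sites which $\alpha$ meets. Therefore
$$\mathbb E(\Sigma^{1/4}\mid\mathcal F)\le\prod_p(1+CB_p\varepsilon^{1/4}),$$
and Jensen's inequality gives $\mathbb E\log\Sigma\le C\varepsilon^{1/4}TL^d$. Finally,
$$\log\|f\|=\tfrac12\sum_j\log\big(1+s_j(X(T,0))^2\big)\le\Psi(\Phi(T,0))+CL^d.$$
This proves Eq.(5.2). ∎

## 6. Lower Bound on the Spectrum per Unit Volume

Fix $\varepsilon$. For each $L$ choose $T\ge L$ with $b_L(T)/T\le h_L+1/L$, and take $\varphi,Z$ from Theorem 5.1. Then
$$z_L\equiv\frac{\mathbb EZ}{TL^d}\le h_L+C\varepsilon^{1/4}+o(1).\tag{6.1}$$
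We shall prove $\liminf z_L\ge h$ by inserting suitable minors in Eq.(5.1). Pass to a subsequence along which the bounded sequence $z_L$ tends to its lower limit. Let $o$ be an independent uniform site with $0\le t<T$.

**The gradient of the weight.** For $e\in\mathcal E$, put $\nabla_e\varphi(p)=\varphi(p+(e,1))-\varphi(p)$. Let $H\ge\log^+(1/(\varepsilon a_0))$, and let $S$ be a uniformly random translate of $S_0$. The *wire minor* has a column $(p,j_0)$ and a row $(p+(e,1),i_0)$ for each site $p=(x,t)$ with $x\in S$, $0\le t<T$ and $\nabla_e\varphi(p)>H$.

Its matrix is block triangular in time. By Lemma 2.3 ii), the left side of Eq.(5.1) is at least the sum of $\nabla_e\varphi(p)-H$ over these sites. Averaging, we obtain
$$\rho_0\,\mathbb E\big(\nabla_e\varphi(o)-H\big)^+\le z_L.\tag{6.2}$$
Since $\varphi$ vanishes at $t=0$ and $t=T$, we have $\mathbb E\nabla_e\varphi(o)=0$. Hence $\mathbb E|\nabla_e\varphi(o)|$ is bounded uniformly in $L$.

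**The local limit.** The vectors $(e,1)$ generate $\mathbb L$. Along a further subsequence, the coefficients seen from $o$ and the function $\varphi(o+\cdot)-\varphi(o)$ therefore converge jointly in law. Call the limit $(M,\xi,\hat\varphi)$. The coefficients and the increments of $\hat\varphi$ are jointly stationary, and the increments are integrable by Fatou's lemma.

Let $\mathcal I$ be the invariant $\sigma$-field. The map $p\mapsto\mathbb E(\hat\varphi(p)\mid\mathcal I)$ is additive, so it equals $g\cdot p$ for an integrable random vector $g$. Put $\bar g=\mathbb Eg$ and $\psi(p)=\hat\varphi(p)-g\cdot p$.

**Lemma 6.1.**

i) *The vector $g$ is independent of $(M,\xi)$.*

ii) *$\mathbb E|\psi(p)|=o(|p|)$ as $|p|\to\infty$.*

iii) *For all $e$ and $H$, $\ \liminf_L\mathbb E(\nabla_e\varphi(o)-H)^+\ge(-\bar g\cdot(e,1))^+$.*

**Proof.** By (A3) and the ergodic theorem, every bounded function of $(M,\xi)$ has constant conditional expectation given $\mathcal I$. This proves i).

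For a basis vector $p$ of $\mathbb L$, the ergodic theorem shows that $\psi(np)/n$ converges in $L^1$. A fixed translation changes $\psi(np)$ by a quantity bounded in $L^1$. The limit is therefore $\mathcal I$-measurable, and so it vanishes. Decomposing a general $p$ along the axes gives ii).

For iii), note that $\mathbb E(\nabla_e\varphi(o)-H)^+=-\mathbb E\min(\nabla_e\varphi(o),H)$. The function $\min(\cdot,H)$ is continuous and bounded above. The upper limit of its expectation is thus at most $\mathbb E\hat\varphi((e,1))=\bar g\cdot(e,1)$. ∎

Thus the weight may have a non-zero slope $\bar g$, but it must then return to zero through rare large jumps. The minors of Proposition 4.3 may lose from the slope. We shall recover this loss with wires across the jumps. From now on, let $e$ maximize $-\bar g\cdot(e,1)$ over $\mathcal E$. By the description of $\mathcal K$ as a convex hull,
$$\bar g\cdot j+\rho_0\big(-\bar g\cdot(e,1)\big)^+\ge0\qquad\text{for all }j\in\rho_0\mathcal K.\tag{6.3}$$

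**Assembling a minor.** Let $\eta>0$, and take $m$, $K$, $\ell$ and $R=K\ell$ as in Proposition 4.3. Cut $[0,T]$ into intervals of length $\ell$, with a uniformly random offset. Two incomplete intervals may remain at the ends. Place $\lfloor L/(R+C_2\ell)\rfloor^d$ translates of $Q_R$ in the torus, separated by gaps of width $C_2\ell$, and translate this array at random. The constant $C_2\in\delta\mathbb N$ is chosen below.

A *box* is the product of a cube and a complete interval $[t_0,t_0+\ell]$. It is *quiet* if $\nabla_e\varphi(x,t)<H$ whenever $t_0\le t<t_0+\ell$ and $x$ is within distance $C_2\ell$ of the cube.

Each box has its own matrix $W_R$, a submatrix of $X$. Call a square submatrix of $W_R$ *admissible* if it is empty, or invertible with all entries of the inverse of modulus less than $2$. Let $G$ be the maximum of the left side of Eq.(5.1) over admissible submatrices. Then $G\,1_{\rm quiet}$ is a non-negative lower semicontinuous function of $W_R$ and of finitely many increments of $\varphi$.

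We form one large minor from the rows and columns of the wire minor and those of a maximizer of $G$ in each quiet box. Assign to $[t_0,t_0+\ell]$ the rows with $t_0<t\le t_0+\ell$ and the columns with $t_0\le t<t_0+\ell$. Since $X(t,s)=0$ for $t\le s$, the determinant factors over the time intervals. The incomplete intervals contain only wires.

In a complete interval, write the matrix as $X_0+X_1$. Here $X_0$ is block diagonal, with one block for each quiet box and one for all the wires. The inverse of a box block has norm at most $C_mR^d$, which is below $e^\ell$ for large $\ell$. The wire block is triangular in time, so Lemma 2.3 ii) and Eq.(2.1) bound its inverse by $e^{C\ell}$.

Different blocks are at spatial distance at least $C_2\ell/2$. By Eq.(2.2) and Schur's test, $\|X_1\|\le e^{C\ell-C_2\ell/4}$. We can thus fix $C_2$, independently of $m,K,H$, so that $\|X_0^{-1}X_1\|\le e^{-\ell}$. The matrix has size at most $C\ell L^d$, and therefore
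$$\log|\det(X_0+X_1)|\ge\log|\det X_0|-Ce^{-\ell}\ell L^d.$$

Insert the large minor in Eq.(5.1) and average. With $q=(1+C_2/K)^{-d}$, we get
$$z_L\ge(1-o(1))\frac q{\ell R^d}\,\mathbb E\big(G\,1_{\rm quiet}\big)+\rho_0\,\mathbb E\big(\nabla_e\varphi(o)-H\big)^+-Ce^{-\ell}.$$
The first expectation refers to the box with corner $o$, and $G=0$ if this box does not fit in $[0,T]$.

Let $L\to\infty$, using Lemma 2.4, lower semicontinuity and Lemma 6.1 iii). Then let $H\to\infty$. By monotone convergence,
$$\lim z_L\ge\frac q{\ell R^d}\,\mathbb E\hat G+\rho_0\big(-\bar g\cdot(e,1)\big)^+-Ce^{-\ell},\tag{6.4}$$
where $\hat G$ is computed from $(M,\xi,\hat\varphi)$.

**End of the proof of Theorem 1.1.** The minor $(I,J)$ of Proposition 4.3 is admissible, and
$$\hat\varphi(I)-\hat\varphi(J)=g\cdot V+\psi(I)-\psi(J).$$
The vector $V$ depends only on $(M,\xi)$, so $\mathbb E(g\cdot V)=\bar g\cdot\mathbb EV$ by Lemma 6.1 i).

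All indices in $I$ and $J$ lie in the $2m$ sampling layers, which contain at most $C_mR^d$ sites. Lemma 6.1 ii) therefore gives $\mathbb E|\psi(I)-\psi(J)|=o(\ell)R^d$ for fixed $m$ and $K$. This is the reason for keeping $m$ fixed. We also have $|I|\,|\log\varepsilon|=o(\ell)R^d$. Thus
$$\frac q{\ell R^d}\,\mathbb E\hat G\ge q(h-\eta)+\bar g\cdot j-o(1),\qquad j=\frac{q\,\mathbb EV}{\ell R^d}\in\rho_0\mathcal K.$$

Combine this with Eqs.(6.3) and (6.4), and let $\ell\to\infty$ through the values allowed by Proposition 4.3. We obtain $\lim z_L\ge q(h-\eta)$. Letting $K\to\infty$ and then $\eta\to0$ gives $\lim z_L\ge h$.

By Eq.(6.1), $\liminf_Lh_L\ge h-C\varepsilon^{1/4}$ for every $\varepsilon$. Together with Proposition 3.2, this proves Theorem 1.1. ∎

## 7. Outlook

The theorem also gives information about the equation without noise. Section 3 does not use (A2), so the second quantity in Eq.(1.4) is defined for $\xi=0$. Call it $h^0$. It can be recovered from true Lyapunov exponents by perturbing only the tangent equation.

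**Corollary 7.1.** *Let $M$ satisfy (A1) and (A3) with $\xi=0$. Let $\hat\xi_p$ be i.i.d. complex matrices, independent of $M$, whose density is bounded, compactly supported, and invariant under multiplication by $e^{i\theta}$. Let $h_L^\sigma$ correspond to $\xi_p=\sigma\hat\xi_p$. Then, for $\lambda\ge-c_*$,*
$$\lim_{\sigma\downarrow0}\lim_{L\to\infty}h_L^\sigma(\lambda)=h^0(\lambda).$$

**Proof.** The product of an ergodic field and an i.i.d. field is ergodic, so the inner limit $h^\sigma$ exists by Theorem 1.1. The function $\Psi(\chi_R\Phi(T,0)\chi_R)$ is subharmonic in the complex variable $\sigma$. Averaging over the phase of $\sigma$ gives $h^\sigma\ge h^0$.

For fixed large $\ell$ and small $\sigma$, the two propagators over time $\ell$ differ by at most $1$ in norm. Eqs.(3.1) and (3.2) then give $h^\sigma\le(b^0(\ell)+C)/\ell$, where $b^0$ is $b$ for $\xi=0$. Let $\sigma\to0$ and then $\ell\to\infty$. ∎

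The multiplicative part of the kicks is essential in Section 5, and we have not proved convergence for purely additive or vanishing noise. The exponential localization in Eq.(2.2) is used throughout, which excludes the Navier-Stokes equation with its non-local pressure. Finally, deciding when a chaotic equation has a single phase is a separate problem, on which Theorem 1.1 gives no information.
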